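\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\smallskip\noindent\emph{Proof.}}{Q.E.D.\bigbreak}
\newenvironment{Th}[1]{\medbreak\noindent{\bf Theorem #1.}\itshape}{\medbreak}
\def\P{{\mathbb P}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}\def\cD{{\mathcal D}}\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cX{{\mathcal X}}
\def\cU{{\mathcal U}}\def\K{{\mathcal K}}
\def\CH{{\mathrm{CH}}}\def\dlog{{\mathrm{dlog}}\,}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\def\ol#1{\overline{#1}}\def\ot{\otimes}\def\lra{\longrightarrow}

\title{On the Hodge-$\cD$-conjecture for $K_1$ of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

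\begin{document}
\maketitle

\begin{abstract}
Let $X\to\P^1$ be a complex elliptic surface with $a$ additive fibers, and put $\chi=\chi(\O_X)$. We prove that Beilinson's real regulator on $\CH^2(X,1)$ is surjective if $a\le\chi+1$, in particular for every semistable $X$. It is also surjective if $X$ is non-isotrivial and has a section of infinite order. We determine the non-isotrivial $X$ for which surjectivity persists under all base changes $\P^1\to\P^1$. We also bound the rank of the dlog image of $K_2$ in closed form, and prove surjectivity for totally degenerate pencils of curves of any genus.
\end{abstract}

\section{Introduction}
Let $X$ be a nonsingular projective surface over $\C$. Beilinson's real regulator is a map
\begin{equation}\label{reg}
\CH^2(X,1)\ot\R\lra H^3_\cD(X,\R(2))\cong H^{1,1}(X,\R(1)),
\end{equation}
and his Hodge-$\cD$-conjecture (\cite{B1}, \cite{J}) asserts that it is surjective. This is obvious when the Picard number equals $h^{1,1}$. Chen and Lewis proved it for general K3 and abelian surfaces \cite{CL2}. It is false for very general surfaces of degree $\ge5$ in $\P^3$ \cite{MS} and for very general products of curves of large genus \cite{CL1}. It is still expected to hold over $\ol\Q$.

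Suppose that $X\to C$ is an elliptic surface with $s$ multiplicative fibers, and let $U$ be the complement of the singular fibers. Each multiplicative fiber carries a higher Chow cycle, which we call a loop. The relations among the loops are governed by the map
\begin{equation}\label{dlog}
\dlog:\Gamma(U,\K_2)\ot\Q\lra F^2\cap H^2(U,\Q(2)),
\end{equation}
which Beilinson also conjectured to be surjective \cite{B2}. In \cite{As1} Asakura bounded the rank of \eqref{dlog} by $p$-adic congruences. He deduced that the loops of some explicit surfaces are indecomposable, and left open whether their regulators are non-zero. Non-vanishing was later obtained for explicit families (\cite{As2}, \cite{AO}) and for general members of degenerating families \cite{As3}. We know of no earlier proof that \eqref{reg} is surjective on a Zariski open set of the moduli of elliptic surfaces with $p_g\ge2$.

\smallskip

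We prove four theorems. Write $g$ for the genus of $C$ and $a$ for the number of additive fibers, and put
$$d:=\chi(\O_X)-a .$$

Theorem A treats pencils of curves of any genus. It says that \eqref{reg} is surjective if all but two of the singular fibers are nodal curves with rational components. This includes families of surfaces of general type (\S\ref{gentype}).

Theorem B treats elliptic surfaces with arbitrary fibers. The loops and the decomposable cycles span the target of \eqref{reg} as soon as $d\ge2g-1$. Over $\P^1$ the real regulator on the loops always has maximal rank.

Theorem C proves surjectivity for non-isotrivial elliptic surfaces over $\P^1$ with a section of infinite order, whatever the value of $d$.

Theorem D is a converse. If the Mordell--Weil group is finite, a very general base change acquires no regulator classes besides those of its loops. Together they give the following.

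\begin{cor}\label{main}
Let $X\to\P^1$ be a non-isotrivial elliptic surface.
\begin{enumerate}
\item[(1)] The Hodge-$\cD$-conjecture holds for $X$ if $a\le\chi(\O_X)+1$ or if the Mordell--Weil group is infinite. In particular it holds for every semistable $X$.
\item[(2)] It holds for the pull-backs of $X$ by all non-constant maps $\P^1\to\P^1$ if and only if $a\le\chi(\O_X)$ or the Mordell--Weil group is infinite.
\end{enumerate}
\end{cor}

If the fibration is defined over $\ol\Q$, the cycles used in Theorems A, B and C can be taken over $\ol\Q$. For the dlog image we obtain a bound which needs no auxiliary prime and no computation.

\begin{cor}\label{bound}
For every elliptic surface with a singular fiber,
$$\operatorname{rank}\dlog\Gamma(U,\K_2)\le\dim_\Q F^2\cap H^2(U,\Q(2))\le2\max(d+1-g,\;g).$$
\end{cor}

We do not prove that \eqref{dlog} is surjective in general. We do prove it for the surfaces $y^2=x^3+x^2+t^n$ of \cite{As1}, for all primes $n$ (Theorem \ref{ex}).

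\smallskip

We argue on the dual side. A real $(1,1)$-class behaves locally on $C$ like a section of the Jacobian fibration, so it has Betti coordinates. For an actual section their differential is the 1-form studied by Andr\'e--Corvaja--Zannier \cite{ACZ} and Ulmer--Urz\'ua \cite{UU}. The count of zeros in Theorem B is adapted from \cite{UU}. The same principle underlies automatic transversality for pseudoholomorphic curves \cite{HLS}. Theorem A replaces this count by an identity of Bochner type. The cycles in Theorem C are of the kind used on K3 surfaces in \cite{CL2}, and the proof ends with Manin's theorem of the kernel. Lemma \ref{koszul}, used for Theorem D, is a vanishing statement in the style of Nori \cite{N}.

\section{Preliminaries}
Surfaces are connected, nonsingular and projective over $\C$. Elliptic surfaces are relatively minimal, have a zero section $O$, and have at least one singular fiber. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

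\subsection{The real regulator}
A \emph{cycle} means an element of $\CH^2(X,1)\ot\Q$. It is represented by $\xi=\sum(Z_j,f_j)$, where $f_j$ is a rational function on the curve $Z_j$ and $\sum\operatorname{div}f_j=0$ on $X$. The cycle is \emph{decomposable} if the $f_j$ can be taken constant. Up to a non-zero factor, \eqref{reg} is dual to the pairing
$$\langle\xi,\eta\rangle=\sum_j\int_{Z_j}\log|f_j|^2\,\eta,\qquad \eta\in H^{1,1}(X,\R)$$
(see \cite{J}). So \eqref{reg} is surjective if and only if no non-zero $\eta$ is killed by all cycles. A class is killed by the decomposable cycles exactly when it is orthogonal to all curves.

\subsection{The 1-form attached to a real $(1,1)$-class}\label{form}
Let $\pi:X\to C$ be a fibration with connected fibers of genus $n\ge1$. Let $S\subset C$ be a non-empty affine open set over which $\pi$ is smooth. Put $V=R^1\pi_*\R|_S$ and $\cL=R^1\pi_*\O_X$. In a local symplectic frame the map $V\to\cL$ is
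$$(\alpha,\beta)\longmapsto\alpha+\tau\beta,\qquad\alpha,\beta\in\R^n,$$
where $\tau$ is the period matrix. We write $Y=\Im\tau$.

Let $\cH$ be the sheaf of real pluriharmonic functions, so that $\Im$ identifies $\O/\R$ with $\cH$. Taking local $dd^c$-potentials identifies $H^{1,1}(X,\R)$ with $H^1(X,\cH)$. The connecting map to $H^2(X,\R)$ is then a non-zero multiple of the inclusion.

Let $\eta\in H^{1,1}(X,\R)$ be orthogonal to all components of all fibers. If $\Delta$ is a small disc about any point of $C$, then $X_\Delta$ retracts onto the central fiber, so $\eta$ vanishes in $H^2(X_\Delta,\R)$. Hence its class in $H^1(X_\Delta,\cH)$ comes from an element
$$z\in H^1(X_\Delta,\O)=\cL(\Delta),$$
unique up to $H^1(X_\Delta,\R)$. We call $z$ a \emph{local lift} of $\eta$.

Over $S$ write $z=\alpha+\tau\beta$, where $\sigma=(\alpha,\beta)$ is a real analytic section of $V$. Two local lifts differ by a flat section, so $d\sigma$ is a global $V$-valued 1-form on $S$. Let $t$ be a local coordinate, and denote $\partial/\partial t$ by $\partial$ or by a prime. Since $z$ and $\tau$ are holomorphic, $\bar\partial\alpha+\tau\bar\partial\beta=0$. It follows that
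\begin{equation}\label{w}
\beta=Y^{-1}\Im z,\qquad\partial\alpha=-\bar\tau\,\partial\beta,\qquad
w:=z'-\tau'\beta=2iY\partial\beta .
\end{equation}
The form $W=w\,dt=d\alpha+\tau\,d\beta$ is a global real analytic section of $\Omega^1_S\ot\cL$. It depends $\R$-linearly on $\eta$.

\begin{lem}\label{zero}
Suppose that $\eta$ is also orthogonal to some horizontal curve. If the class of $d\sigma$ in $H^1(S,V)$ vanishes, then $\eta=0$. This applies in particular if $W$ vanishes on a non-empty open set.
\end{lem}
\begin{pf}
The hypothesis allows us to choose local lifts which glue to $z\in\cL(S)=H^1(X_S,\O)$. The difference between $\eta$ and the image of $z$ in $H^1(X_S,\cH)$ is trivial locally on $S$. It therefore comes from $H^1(S,\pi_*\cH)=H^1(S,\cH)$, which is zero because $S$ is an open Riemann surface. Thus $\eta$ vanishes in $H^2(X_S,\R)$, so it is a combination of components of fibers. By Zariski's lemma it is a multiple of the fiber class, and the horizontal curve shows that it is zero.
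\end{pf}

\subsection{Semistable fibers and loops}
Let $D=\pi^{-1}(t_0)$ be a reduced nodal fiber, possibly smooth. Let $\tilde D$ be its normalization and $G$ its dual graph. An oriented edge $e$ determines two points $e^\pm$ of $\tilde D$. For $c=\sum c_ee\in H_1(G,\Z)$ the divisor $\delta_c=\sum c_e(e^+-e^-)$ has degree zero on each component. We consider the following condition of Manin--Drinfeld type.
\begin{description}
\item[(MD)] $D$ is reduced and nodal, and every $\delta_c$ is torsion in $\operatorname{Pic}(\tilde D)$.
\end{description}
A reduced nodal fiber satisfies it if all its components are rational, or if $G$ is a tree. If $m\delta_c=\operatorname{div}f$, we call $\xi_c=\frac1m(\tilde D,f)$ a \emph{loop}. It is well defined up to decomposable cycles supported on $D$.

\begin{lem}\label{vanish}
Suppose that $D$ satisfies {\bf (MD)} and that $\eta$, as in \S\ref{form}, is killed by the loops of $D$. Then $\eta$ has a local lift with $z(t_0)=0$.
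\end{lem}
\begin{pf}
Put $\cH_D=\O_D/\R$. Comparing $D$ with $\tilde D$ gives an exact sequence
$$0\lra H^1(G,\R)\lra H^1(D,\cH_D)\lra H^1(\tilde D,\cH).$$
Represent $\eta$ by a closed form. It has degree zero on each component, so $\eta|_{\tilde D}=dd^ch$ for a smooth function $h$. Thus $\eta|_D$ lies in $H^1(G,\R)$, where it is given up to sign by the cochain $e\mapsto h(e^+)-h(e^-)$. By the Poincar\'e--Lelong formula, its value on $c$ is $\langle\xi_c,\eta\rangle=0$.

So the value $z(t_0)\in H^1(D,\O_D)$ of any local lift comes from $H^1(D,\R)=H^1(X_\Delta,\R)$. Subtract that class from $z$.
\end{pf}

Let $u$ be a coordinate centered at $t_0$, and put $\ell=-\log|u|$. For a reduced nodal fiber there are a symplectic frame and a corresponding trivialization of $\cL$ across $t_0$ in which
\begin{equation}\label{tau}
\tau=\frac{\log u}{2\pi i}N+\tau_0(u).
\end{equation}
Here $N$ is real and positive semidefinite, $\tau_0$ is holomorphic, and $\Im\tau_0(0)$ is positive definite on $\ker N$ (\cite{F}, Ch.~III). Hence $Y^{-1}$ is bounded. From $Y=\frac{\ell}{2\pi}N+\Im\tau_0$ we then get
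\begin{equation}\label{est}
Y^{-1}=O(1),\qquad NY^{-1}=O(1/\ell).
\end{equation}

Finally let $X$ be an elliptic surface, and let $D$ be a finite union of fibers, of which $s$ are multiplicative. Let $A=\Q$ or $\R$. We have $H^3_D(X,A(2))=H_1(D,A)$, and only the multiplicative fibers contribute to its intersection with $F^0$. So there is an exact sequence
\begin{equation}\label{supp}
0\lra\bigoplus_{Z\subset D}\C/A(1)\lra H^3_{\cD,D}(X,A(2))\lra A^s\lra0 ,
\end{equation}
where $Z$ runs over the components. The left term is spanned by decomposable cycles, and the loops give a basis of the right term. The regulator is compatible with localization sequences \cite{J}.

\section{Theorem A and pencils of curves}
\subsection{Statement of Theorem A}
\begin{Th}{A}
Let $\pi:X\to\P^1$ be a fibration with connected fibers of genus $n\ge1$. Suppose that all fibers over $\P^1-\{0,\infty\}$ satisfy {\bf (MD)}. Then the loops of these fibers and the decomposable cycles span $H^3_\cD(X,\R(2))$.
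\end{Th}
Nothing is assumed about the fibers over $0$ and $\infty$.

\subsection{Proof of Theorem A}
Let $\eta$ be orthogonal to all curves and killed by these loops. We must show that $\eta=0$.

Make a base change $t\mapsto t^m$ and perform semistable reduction over $0$ and $\infty$. The other fibers are copies of the old ones. By the projection formula the pull-back of $\eta$ satisfies the same hypotheses, and pull-back is injective. So we may assume that all fibers are reduced and nodal. We take $S\subset\C^*$.

\subsubsection*{Step 1 : An exact positive 2-form}
Use the coordinate $\zeta=\log t$ in \eqref{w}. It is defined up to translation, so $v=\partial\sigma$ is a global section of $V\ot\C$ on $S$. Put $\gamma=\partial\beta=(2iY)^{-1}w$. Since $\partial\bar\tau=0$, we have
$$v=(-\bar\tau\gamma,\gamma),\qquad\partial v=(-\bar\tau\,\partial\gamma,\partial\gamma).$$
The section $\mu:=\bar\partial v=\partial\bar\partial\sigma$ is \emph{real}. Let $Q((\alpha_1,\beta_1),(\alpha_2,\beta_2))={}^t\alpha_1\beta_2-{}^t\beta_1\alpha_2$ be the symplectic form, and consider the global 1-form
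$$\theta=Q(v,d\bar v)=Q(v,\mu)\,d\zeta+Q(v,\ol{\partial v})\,d\bar\zeta .$$
As $Q(\mu,\mu)=0$, we get
\begin{equation}\label{bochner}
d\theta=Q(\partial v,\ol{\partial v})\,d\zeta\wedge d\bar\zeta
=2i\;{}^t(\partial\gamma)\,Y\,\ol{\partial\gamma}\;d\zeta\wedge d\bar\zeta\ \ge0 .
\end{equation}

We also need $\theta$ explicitly. We have $\mu=(-\bar\tau\,\bar\partial\gamma,\bar\partial\gamma)-(\ol{\tau'}\gamma,0)$, and $v$ pairs to zero with the first term because $\tau$ is symmetric. Differentiating $2iY\gamma=z'-\tau'\beta$ gives $2iY\partial\gamma=z''-\tau''\beta-2\tau'\gamma$. Therefore
\begin{equation}\label{theta}
\theta={}^t\gamma\,\ol{\tau'}\,\gamma\;d\zeta-{}^t\gamma\;\ol{(z''-\tau''\beta-2\tau'\gamma)}\;d\bar\zeta .
\end{equation}

\subsubsection*{Step 2 : The boundary terms}
Let $t_0\in\C^*-S$ and $u=\zeta-\log t_0$. By Lemma \ref{vanish} we may take $z=O(|u|)$. By \eqref{tau} and \eqref{est},
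$$\tau'Y^{-1},\ \ol{\tau'}Y^{-1}=O\Bigl(\frac1{|u|\ell}\Bigr),\qquad
\tau''Y^{-1}=O\Bigl(\frac1{|u|^2\ell}\Bigr).$$
Since $\beta=Y^{-1}\Im z$, it follows that $w$ and $\gamma$ are bounded. It also follows that $\tau'\gamma$, $\ol{\tau'}\gamma$ and $\tau''\beta$ are $O(1/(|u|\ell))$. By \eqref{theta}, the integral of $\theta$ over $|u|=\varepsilon$ is $O(1/\ell)$.

At $0$ or $\infty$ put $u=t^{\pm1}$, so that $\partial=\pm u\,\partial/\partial u$. Now $z$ is only known to be bounded. On the other hand $z'$, $z''$ and $\tau''$ are $O(|u|)$, while $\tau'Y^{-1}$ and $\ol{\tau'}Y^{-1}$ are $O(1/\ell)$. So $w$ and $\gamma$ are $O(1/\ell)$, and the integral of $\theta$ over $|u|=\varepsilon$ is $O(1/\ell^2)$.

\subsubsection*{Step 3 : End of the proof}
Stokes' theorem and Step 2 give $\int_Sd\theta=0$. By \eqref{bochner} we get $\partial v=0$. Thus, in a flat frame, $\bar v$ is a holomorphic function of $\zeta$. Its derivative $\mu$ is real, hence constant, so $\bar v$ is an affine function of $\zeta$.

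On a half strip $\Re\zeta\ll0$, $|\Im\zeta|<\pi$, the matrix $\tau Y^{-1}$ is bounded and $w=O(1/\ell)$. So $\bar v=(-\tau\bar\gamma,\bar\gamma)$ tends to $0$ as $\Re\zeta\to-\infty$. Hence $v=0$ there, and $\eta=0$ by Lemma \ref{zero}. This proves Theorem A.

\section{Theorem B and the dlog image}
\subsection{Statement of Theorem B}
Let $\pi:X\to C$ be an elliptic surface, with $g,s,a,d,U$ as in the introduction and $\chi=\chi(\O_X)$. Let $H\subset H^{1,1}(X,\R)$ be the orthogonal complement of $O$ and of all components of fibers. The loops define a linear map
$$r:\R^s\lra H^\vee .$$

\begin{Th}{B}
\begin{enumerate}
\item[(1)] $\dim H=s-2(d+1-g)$, and the residue map identifies $F^2\cap H^2(U,\R(2))$ with $\ker r$.
\item[(2)] $\dim\operatorname{Coker}r\le2\max(0,\;2g-1-d)$.
\end{enumerate}
In particular the Hodge-$\cD$-conjecture holds for $X$ if $d\ge2g-1$. If $g=0$, then $r$ is surjective for $d\ge-1$ and injective for $d\le-1$.
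\end{Th}

The last two assertions follow at once from (1) and (2). So does the inequality $\dim\ker r\le2\max(d+1-g,g)$. This gives Corollary \ref{bound}, because the residues of rational classes lie in $\Q^s$.

\subsection{Proof of Theorem B (1)}
Let $m_t$ be the number of components of the fiber over $t$. We have $h^{1,1}=10\chi+2g$ and $12\chi=\sum(m_t-1)+s+2a$. The formula follows from $\dim H=h^{1,1}-2-\sum(m_t-1)$.

A class in $F^2\cap H^2(U,\R(2))$ is determined by its residue, since the image of $H^2(X)$ is pure of weight 2. Every such class lifts to $H^2_\cD(U,\R(2))$. By \eqref{supp} and localization, the residues are therefore those $c\in\R^s$ for which the regulator of $\xi_c$ is a combination of classes of fiber components. This means that $\xi_c$ kills $H$ and the fiber class. The second condition is automatic, because the fiber class is represented by a form supported away from the singular fibers.

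\subsection{Proof of Theorem B (2)}
Let $0\ne\eta\in H$ be killed by all loops. By Lemma \ref{zero} no local lift of $\eta$ is identically zero. We compute the winding number of $W$ about each point $t_0\in C$, with respect to a local trivialization of $\Omega^1_C\ot\cL$.

\smallskip\noindent\underline{Smooth or multiplicative fiber}.
By Lemma \ref{vanish} we may take $z=cu^m+\cdots$ with $c\ne0$ and $m\ge1$. By \eqref{tau} and \eqref{est} we have $\tau'\beta=\tau'Y^{-1}\Im z=o(|u|^{m-1})$. Hence
\begin{equation}\label{lead}
w=mcu^{m-1}(1+o(1)).
\end{equation}
So $W$ has no zero in a punctured neighborhood, and its winding number is $m-1\ge0$.

\smallskip\noindent\underline{Additive fiber}.
Let $t$ be a coordinate centered at $t_0$ and let $e$ generate $\cL$ there. Write $z=(ct^m+\cdots)e$ with $c\ne0$ and $m\ge0$. After a base change $t=u^\nu$ the fiber becomes smooth or multiplicative, and the Weierstrass equation ceases to be minimal. Thus $e=u^\epsilon\tilde e$ with $\epsilon\ge1$, where $\tilde e$ generates the new $\cL$. Now $z$ vanishes to order $\nu m+\epsilon\ge1$, so \eqref{lead} applies upstairs. It shows that $W$ is asymptotic to a non-zero multiple of
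$$u^{\nu m+\epsilon-1}du\ot\tilde e=\nu^{-1}t^{m-1}dt\ot e .$$
The winding number is $m-1\ge-1$.

\smallskip
The winding numbers add up to $\deg(\Omega^1_C\ot\cL)=2g-2-\chi$, and each zero of $W$ on $S$ contributes at least $1$. So $2g-2-d\ge0$, and $W$ has at most $2g-2-d$ zeros on $S$. Consequently there is no such $\eta$ if $d\ge2g-1$. Otherwise, evaluating $W$ at $2g-1-d$ points of $S$ embeds $(\operatorname{Coker}r)^\vee$ in $\C^{2g-1-d}$. This proves Theorem B.

\section{Theorem C and sections of infinite order}
\subsection{Statement of Theorem C}
\begin{Th}{C}
The Hodge-$\cD$-conjecture holds for every non-isotrivial elliptic surface $\pi:X\to\P^1$ with a section $P$ of infinite order.
\end{Th}

\subsection{Proof of Theorem C}
Let $\eta$ be a closed real $(1,1)$-form whose class is killed by all cycles. Over a disc $\Delta\subset S$ write $X_\Delta=(\Delta\times\C)/(\Z+\tau\Z)$, with coordinates $(t,x)$. Let $z_1$ be a local lift of $\eta$, and let $z_2$ be an elliptic logarithm of $P$. Both are local sections of $\cL$, defined up to flat sections of $V$. Define $\beta_j$ and $w_j$ from $z_j$ by \eqref{w}.

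Manin's theorem of the kernel \cite{M} says that $d^2z_2/d\tau^2\not\equiv0$, because $X$ is non-isotrivial and $P$ has infinite order. In particular $w_2\not\equiv0$. The Betti coordinates of $P$ are a local diffeomorphism to $\R^2$ wherever $w_2\ne0$. So the points $t$ at which $P(t)$ is torsion are dense in $S$.

\subsubsection*{Step 1 : Construction of cycles}
Since $\eta$ is orthogonal to $P$ and $O$, we can write $P^*\eta-O^*\eta=dd^c\psi_0$ on $\P^1$. On a smooth fiber $E_t$ write $\eta=dd^ch_t$, and put $\psi(t)=h_t(P(t))-h_t(O(t))$. This is a smooth function on $S$.

Suppose that $P(t_1)$ and $P(t_2)$ are killed by $m$. Choose $f$ on $\P^1$ with divisor $t_1-t_2$, and $f_j$ on $E_{t_j}$ with divisor $m(P(t_j)-O(t_j))$. Then
$$\xi=(P,f^m)+(O,f^{-m})+(E_{t_1},f_1^{-1})+(E_{t_2},f_2)$$
is a cycle. By Poincar\'e--Lelong,
$$0=\langle\xi,\eta\rangle=m\{(\psi_0-\psi)(t_1)-(\psi_0-\psi)(t_2)\}.$$
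By density, $\psi_0-\psi$ is constant on $S$.

\subsubsection*{Step 2 : A pointwise relation}
The class $z_1\in H^1(X_\Delta,\O)$ is given by the cocycle $p+q\tau\mapsto qz_1$. Under $x\mapsto x+p+q\tau$ the function $\varphi=\Im z_1\cdot\Im x/Y$ increases by $q\Im z_1$. Hence
$$\eta=dd^c(\pm\varphi+h)\quad\text{on }X_\Delta$$
for some smooth function $h$ on $X_\Delta$. As $\varphi$ is harmonic on the fibers, we may take $h_t=h|_{E_t}$. Therefore
$$0=dd^c(\psi_0-\psi)=\pm dd^c(\Im z_1\cdot\Im z_2/Y).$$
By \eqref{w} we have $\partial\bar\partial(\Im z_1\cdot\Im z_2/Y)=(w_1\bar w_2+\bar w_1w_2)/4Y$. So
\begin{equation}\label{orth}
w_1\bar w_2+\bar w_1w_2=0 .
\end{equation}

\subsubsection*{Step 3 : End of the proof}
Shrink $\Delta$ and take $\tau$ as the coordinate. Put $M_j=d^2z_j/d\tau^2$ and $\kappa=(2iY)^{-1}$. Then \eqref{w} gives
$$\partial w_j=M_j-\kappa w_j,\quad\bar\partial w_j=\kappa\bar w_j,\quad
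\partial\bar w_j=-\kappa w_j,\quad\bar\partial\bar w_j=\bar M_j+\kappa\bar w_j,\quad\bar\partial\kappa=\kappa^2 .$$
Applying $\partial$ to \eqref{orth} yields $M_1\bar w_2+M_2\bar w_1=2\kappa w_1w_2$. Applying $\bar\partial$ to this, and using both identities, yields
$$M_1\bar M_2+M_2\bar M_1=0 .$$
So the meromorphic function $M_1/M_2$ is purely imaginary, and equals a constant $ic$ with $c\in\R$.

It follows that $z_1-icz_2$ is a complex linear combination of $1$ and $\tau$. In other words, on the universal cover of $S$ it is the image in $\cL$ of a flat section $v$ of $V\ot\C$. Flat sections of $V\ot\C$ inject into $\cL$, since $\tau$ is not constant. For each deck transformation $T$ we thus have
$$(Tz_1-z_1)-ic\,(Tz_2-z_2)=Tv-v\quad\text{in }V\ot\C .$$
Both brackets on the left are real. Taking real parts shows that $T\mapsto Tz_1-z_1$ is a coboundary. This cocycle represents the class of $d\sigma$, so $\eta$ is cohomologous to zero by Lemma \ref{zero}. This proves Theorem C.

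\section{Theorem D and very general base change}
\subsection{Statement of Theorem D}
Let $X_0\to\P^1$ be an elliptic surface, with invariants $\chi_0,s_0,d_0$. Let $\phi:\P^1\to\P^1$ have degree $k$ and be unramified over the points where $X_0$ has a singular fiber. Let $q:X\to X_0$ be the pull-back by $\phi$. Put $H^{\rm new}=H\cap\ker q_*$. By Theorem B (1),
$$\dim H^{\rm new}=(k-1)(s_0-2d_0).$$

\begin{Th}{D}
Suppose that $X_0$ has finite Mordell--Weil group, that $k\ge3$, and that $\phi$ is very general. Then every cycle on $X$ induces the same functional on $H^{\rm new}$ as some rational combination of loops. If $d_0<0$, the cokernel of \eqref{reg} has dimension at least $2(k-1)|d_0|$.
\end{Th}

The second assertion follows from the first. Indeed $X$ has $ks_0$ loops, and the $s_0$ combinations pulled back from $X_0$ kill $H^{\rm new}$.

\smallskip

We fix notation for the proof. Let $\P^{2k+1}$ be the space of pairs $b=(f_0:f_1)$ of binary forms of degree $k$, and put $\phi_b=f_0/f_1$. Let $B$ be the open set of coprime pairs, and let $B'$ be a connected variety \'etale over $B$. Consider
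$$\Phi:B'\times\P^1\lra\P^1,\qquad(b,t)\longmapsto\phi_b(t).$$
On $T_bB=H^0(\phi_b^*T_{\P^1})=H^0(\O(2k))$ the differential of $\Phi$ is the evaluation map, so $\Phi$ is smooth. Its fiber $B_\lambda$ over $\lambda$ is finite of degree $k$ over $B'$. Put
$$\cX=(B'\times\P^1)\times_{\P^1}X_0 .$$
This variety is smooth over $X_0$. If $E_\lambda$ is a smooth fiber of $X_0$, the fiber of $\cX$ over $\lambda$ is $B_\lambda\times E_\lambda$.

\subsection{Two lemmas}
\begin{lem}\label{koszul}
Let $\Xi\in\CH^2(\cX,1)\ot\Q$. The Betti class of $\Xi|_{B_\lambda\times E_\lambda}$ has zero K\"unneth component in $H^2(B_\lambda)\ot H^1(E_\lambda)$.
\end{lem}
\begin{pf}
The de Rham class of $\Xi$ lies in ${\mathbb H}^3(\cX,\Omega^{\ge2})$, which maps to $H^1(\cX,\Omega^2_{\cX/X_0})$. This gives a section on $B'\times\P^1$ of
$$\Omega^2_\Phi\ot\Phi^*\cL_0,$$
where $\cL_0$ is the line bundle $\cL$ of $X_0$. On $\{b\}\times\P^1$ the relative tangent bundle of $\Phi$ is an extension of $T_{\P^1}$ by the kernel $\O(-1)^{\oplus2k}$ of the evaluation map. So $\Omega^2_\Phi$ is there an iterated extension of line bundles of degree $\le2$. Since $\Phi^*\cL_0$ has degree $-k\chi_0\le-3$, the section vanishes.

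The restriction of this section to $B_\lambda$ is a closed 2-form with values in $H^1(E_\lambda,\O)$. It represents the image of the K\"unneth component in $H^2(B_\lambda,\C)\ot H^1(E_\lambda,\O)$. So the component lies in $H^2(B_\lambda,\C)\ot H^{1,0}(E_\lambda)$. As it is real, it is zero.
\end{pf}

\begin{lem}\label{const}
Over a non-empty Zariski open subset of $\P^1$ the fibers $B_\lambda$ are connected, and the groups $\cN_\lambda=H^1(B_\lambda,\Q)/H^1(B',\Q)$ form a constant variation $\Q(-1)^{\oplus m}$.
\end{lem}
\begin{pf}
We identify $\cN_\lambda$ with the kernel of the trace. Restriction to an open subset of $B'$ is injective on it. So we may assume that $B'$ is finite \'etale over the complement of a hypersurface $\Lambda\subset\P^{2k+1}$.

Let $\Pi\subset\P^{2k+1}$ be a general plane, and let $B''$ and $B''_\lambda$ be its preimages. By Bertini's theorem $B''$ is connected. By the Lefschetz theorem (\cite{GM}, II.1.2), $H^j(B_\lambda)$ injects into $H^j(B''_\lambda)$ for $j\le1$ and general $\lambda$. It therefore suffices to prove the lemma for $B''$. We use two properties of $\Pi$.
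\begin{enumerate}
\item[(i)] For $(f_0:f_1)\in\Pi$ the two forms are not proportional and have no common multiple root.
\item[(ii)] Each component of $\Lambda$ meets $\Pi$ in an irreducible curve. The maps $\phi_b$, for general $b$ on this curve, are not all of the form $\psi\circ\phi'_b$ with one fixed $\psi$ of degree $\ge2$.
\end{enumerate}
The loci excluded in (i) have codimension $k$ and $3$. For (ii), a given map has only finitely many left factors $\psi$ up to a change of coordinate. The $b$ with a given left factor form a set of dimension at most $k+1<\dim\Lambda$. So two general points of a component of $\Lambda$ share no left factor, and $\Pi$ passes through two general points.

Let $T$ be a nonsingular projective compactification of $B''$ which maps to $\Pi$. Let $T_\lambda\subset T\times\P^1$ be the divisor of $F=f_0-\lambda f_1$. It is nef and big, and by (i) it is finite over $T$.

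\smallskip\noindent\underline{Singularities}.
For general $\lambda$, the surface $T_\lambda$ is nonsingular outside the reduced base curve $Z=\{f_0=f_1=0\}$. It is also nonsingular wherever $F_t=\partial F/\partial t\ne0$. By (i), the ratio of the $t$-derivatives of $f_0$ and $f_1$ is a morphism $Z\to\P^1$. So for general $\lambda$ the function $F_t|_Z$ has finitely many zeros, all simple and at nonsingular points of $Z$.

Suppose that $T_\lambda$ is singular at such a point, and let $y\neq0$ be tangent to $Z$ there. The Hessian of $F$ vanishes on $(y,y)$ but not on $(y,\partial/\partial t)$, so it has rank $\ge2$. Thus $T_\lambda$ has only isolated singularities of type $A$. These are rational.

\smallskip\noindent\underline{Weights}.
Kawamata--Viehweg vanishing on $T\times\P^1$ shows that $T_\lambda$ is connected and that $H^1(T_\lambda,\O)=H^1(T,\O)$. Hence a resolution $\tilde T_\lambda$ has the same first Betti number as $T$. So $B''_\lambda$ is connected, $W_1H^1(B''_\lambda)=W_1H^1(B'')$, and $\cN_\lambda$ is pure of type $(1,1)$.

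\smallskip\noindent\underline{Monodromy}.
Taking residues embeds $\cN_\lambda$ in the space of homologically trivial $\Q$-divisors on $\tilde T_\lambda$ supported outside $B''_\lambda$. The curves contracted in $\Pi$ have negative definite intersection matrix. So such a divisor is determined by its coefficients on the other boundary curves, and it suffices to see that monodromy fixes each of these.

Such a curve lies over a boundary curve $\Theta\subset T$ which is not contracted in $\Pi$. It is either a component of $Z$, which is fixed, or a component of the general fiber of
$$\Theta\times\P^1\dashrightarrow\P^1,\qquad(b,t)\longmapsto\phi_b(t).$$
If that fiber were reducible, Stein factorization would give a common left factor $\psi$ of the maps $\phi_b$, $b\in\Theta$, contrary to (ii). So it is irreducible, and hence fixed.
\end{pf}

\subsection{Proof of Theorem D}
Let $\phi=\phi_b$, with $b$ generic over a countable algebraically closed field of definition of $X_0$. A cycle $\xi$ on $X$ spreads out over a variety smooth over $B$. Taking a slice through the given point, we find $B'$ as above, a point $b'\in B'$ over $b$, and a cycle $\Xi$ on $\cX$ which restricts to $\xi$ at $b'$.

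Let $S_1\subset\P^1$ be an affine open set over which $X_0$ is smooth and Lemma \ref{const} holds. Shrink it so that $\Phi$ is a topological fibration over it. Let $\cU\subset\cX$ be the preimage of $S_1$, and let $V_0$ be the local system $H^1(E_\lambda,\Q)$ on $S_1$.

Let $\iota$ be the inversion in the elliptic fibers, and write $q$ also for the finite map $\cX\to B'\times X_0$. The projector
$$p=\tfrac12(1-\iota^*)(1-\tfrac1kq^*q_*)$$
acts compatibly on cycles, on Betti cohomology and on Deligne--Beilinson cohomology.

Consider the $p$-part of the Leray spectral sequence of $\cU\to S_1$, which respects mixed Hodge structures \cite{S}. By Lemma \ref{const}, the $p$-part of $R^j$ is zero for $j\le1$, and is $V_0(-1)^{\oplus m}$ for $j=2$. Since $X_0$ has a singular fiber and is an elliptic surface over $\P^1$, we have $H^0(S_1,V_0)=0$. Hence
\begin{equation}\label{h2}
pH^2(\cU,\Q)=0,
\end{equation}
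and the kernel of restriction from $pH^3(\cU,\Q(2))$ to the fibers is $H^1(S_1,V_0)(1)^{\oplus m}$.

The Betti class of $p\Xi$ is a Hodge class, and by Lemma \ref{koszul} it lies in this kernel. The weight 2 part of $H^1(S_1,V_0)$ is $H^1(\P^1,j_*V_0)$ \cite{Z}. Its Hodge classes are the Mordell--Weil group of $X_0$ tensored with $\Q$, which is zero. So the Betti class vanishes. By \eqref{h2}, the class of $p\Xi$ in $H^3_\cD(\cU,\Q(2))$ vanishes too.

Now restrict to $b'$. The regulator of $p\xi$ vanishes on the complement of finitely many fibers of $X$. By \eqref{supp}, it is the regulator of a rational combination of loops and of decomposable cycles supported on fibers. The latter kill $H$. Finally $\iota^*=-1$ on $H$, so $\langle\xi,\eta\rangle=\langle p\xi,\eta\rangle$ for $\eta\in H^{\rm new}$. This proves Theorem D.

\subsection{Proof of Corollary \ref{main}}
Part (1) follows from Theorems B and C.

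For (2), consider any base change of degree $k$, with invariants $\chi',a',d'$. At a point with ramification index $e$, a minimal Weierstrass equation becomes minimal again after rescaling by the $\epsilon$-th power of a uniformizer. Here $\epsilon\le e-1$, and $\epsilon=0$ unless the point lies over an additive fiber. Every additive fiber upstairs lies over an additive fiber. Summing over the points which lie over additive fibers, we get
$$d'=k\chi-\sum\epsilon-a'\ \ge\ k\chi-\sum(\epsilon+1)\ \ge\ kd .$$
So if $d\ge0$, Theorem B applies to every base change. If the Mordell--Weil group is infinite, Theorem C applies to every base change. In the remaining case Theorem D gives base changes for which the conjecture fails.

\section{Examples}
\subsection{The surfaces $y^2=x^3+x^2+t^n$}
Let $n$ be prime, and write $n=6m+l$ with $1\le l\le5$. We use the following facts from \cite{As1}, \S9. The surface has $\chi=m+1$ and one additive fiber. It has a fiber of type $I_n$ over $t=0$, and $n$ fibers of type $I_1$ which are permuted cyclically by $t\mapsto\zeta_nt$. Two explicit symbols in $\Gamma(U,\K_2)$, invariant under this action, have residues $(n,0,\dots,0)$ and $(0,1,\dots,1)$.

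Asakura proved that the dlog image has rank 2 for $n\le29$, and left open the dimension of the space of Hodge classes.

\begin{thm}\label{ex}
For every prime $n$ the space $F^2\cap H^2(U,\Q(2))$ has dimension $2$, and \eqref{dlog} is surjective. The map $r$ is surjective onto a space of dimension $n-1-2m$.
\end{thm}
\begin{pf}
Here $d=m$ and $s=n+1$. By Theorem B, $r$ is surjective and $\dim\ker r=2m+2<n+1$. So the residues of Hodge classes form a proper invariant subspace of $\Q^{n+1}$. This subspace contains the span of the two given residues. The quotient of $\Q^{n+1}$ by that span is the irreducible representation $\Q(\zeta_n)$ of $\Z/n$. Hence the two subspaces coincide.
\end{pf}

\subsection{Surfaces of general type}\label{gentype}
Let $n\ge3$ be odd, and define the Dickson polynomial by $D_n(u+A/u,A)=u^n+(A/u)^n$. Let $A(t)$ and $B(t)$ be coprime polynomials, not both constant. Consider a nonsingular model of
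$$y^2=D_n(x,A(t))+B(t).$$
For $n=3$ this is a Weierstrass equation.

A fiber over a finite value of $t$ is singular only if $B^2=4A^n$. In that case the right hand side is a linear factor times the square of a separable polynomial prime to it, so the fiber is a nodal rational curve. Resolving the total space minimally only inserts chains of rational curves. So Theorem A applies, and the Hodge-$\cD$-conjecture holds for all these surfaces.

Take $A$ and $B$ general of degrees $4m$ and $2nm$, with $n\ge5$ and $m\ge2$. The form $x^it^j\,dx\,dt/y$ is holomorphic for $0\le j\le m(n-2-2i)-2$. These forms include the cases $(i,j)=(0,0),(0,1),(1,0)$. So the canonical map is generically finite, and the surface is of general type.

\subsection{Base changes}
The Kummer surface of a product of two non-isogenous elliptic curves has an elliptic fibration with fibers $I_4^*,I_0^*,I_0^*,I_1,I_1$ and finite Mordell--Weil group \cite{O}. It is non-isotrivial and has $d=-1$. By Theorem B the Hodge-$\cD$-conjecture holds for it. By Theorem D the conjecture fails for its very general base change of any degree $k\ge3$. So the conditions in parts (1) and (2) of Corollary \ref{main} are really different.

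The Legendre surface has $d_0=0$, $s_0=2$ and finite Mordell--Weil group. For
$$y^2=x(x-1)(x-\phi(t))$$
with $\phi$ very general of degree $k\ge3$, the space $H=H^{\rm new}$ has dimension $2k-2$. By Theorem D the image of $\CH^2(X,1)\ot\Q$ in $H^\vee$ has dimension at most $2k-2$ over $\Q$. By Theorem B it spans $H^\vee$ over $\R$. So the real regulator defines a $\Q$-structure on $H^\vee$.

\end{document}
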